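# A computer-free determination of the automorphism groups of five Leech lattice orbifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betsumiya, Lam and Shimakura used MAGMA to determine the automorphism groups of the orbifold vertex operator algebras $V_{\Lambda_g}^{\hat g}$ for the classes 4C, 6E, 6G, 8E and 10F of the Conway group. We give a short proof by hand. Every irreducible module of conformal weight $1-1/k$ yields an automorphism that acts on the fusion group as a reflection. One such reflection, coming from a twisted module, reduces the problem to elementary facts about Eichler transformations and Mathieu groups.

## 1. Introduction

Let $\Lambda$ be the Leech lattice and let $g\in O(\Lambda)$, of order $n$, lie in one of the five classes above. Let $L=\Lambda_g$ be the orthogonal complement of the fixed lattice $\Lambda^g$. Let $\hat g$ be a lift of $g$ to the lattice vertex operator algebra (VOA) $V_L$; it has order $n$. Put
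$$W=V_L^{\hat g},\qquad G=\operatorname{Aut}W.$$
The irreducible $W$-modules $W^x$ form a finite abelian group $D$ under fusion. Their conformal weights $\rho(x)$ define a quadratic form $q=\rho \bmod \mathbb Z$, and $G$ acts on $D$ by isometries.

Let $\Gamma\le O(D)$ be the group of isometries that preserve $\rho$ itself. It contains the image of $G$. It also contains $-1$, since $W^{-x}$ is the contragredient of $W^x$.

**Theorem.** *The group $G$ acts faithfully on $D$. We have $\Gamma=G$ for 6E and 10F, and $\Gamma=G\times\{\pm1\}$ for 4C, 6G and 8E. The indices and shapes, in ATLAS notation, are as follows.*

| class | $[O(D):\Gamma]$ | $[O(D):G]$ | $G$ |
|---|---|---|---|
| 4C | 1 | 2 | $2^{21}.\mathrm{GO}_7(2)$ |
| 6E | 1 | 1 | $\mathrm{GO}_6^+(2)\times \mathrm{GO}_6^+(3)$ |
| 6G | 2 | 4 | $2_+^{1+8}.(S_3\times S_3\times S_3)\times\Omega_5(3).2$ |
| 8E | 1 | 2 | $2^{11+9}.S_6$ |
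| 10F | 3 | 3 | $2_+^{1+4}.(2\times S_3)\times \mathrm{GO}_4^+(5)$ |

The group $2_+^{1+8}$ has shape $2^{5+4}$, and $2_+^{1+4}\cong Q_8{:}2^2$. So the theorem contains the main theorem of [BLS].

**Previous work.** Faithfulness and the last two columns are due to Betsumiya, Lam and Shimakura [BLS]. To my knowledge theirs is the only earlier proof; Kondo [Ko] treats other classes. Their proof realises $L$ by Construction B in order to use the extra automorphisms of [LS]. It then follows these automorphisms through all twisted sectors to obtain a transitivity theorem. It relies on MAGMA to identify the lattices, to compute $C_{O(L)}(g)$ and its kernel and orbits on $L^*/L$, to compute $O(D)$, and to search the subgroups of $O(D)$.

**What is new.** The proof below needs no machine computation, no Construction B, no labelling of twisted modules and no computation of $O(L)$ or $C_{O(L)}(g)$. The uniform description of $G$ through $\Gamma$ is also not in [BLS]. As in [BLS], we take from Lam [La] the isometry type of $D$. Our other inputs are general VOA theory and classical facts about $\Lambda$ and finite groups.

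**Credit.** The idea of Lemma 1 is to adjoin a free boson and apply the Weyl element of the resulting $\mathfrak{sl}_2$. It is due to Paquette, Persson and Volpato [PPV]; see in particular [Vo, Theorems 1 and 2], and [LY] for related involutions. We adapt it to obtain a reflection formula on all of $D$. The use of the stabiliser in Section 4 follows [Sh, LS, BLS]. Lemma 5 is a version of a classical argument of Eichler [Ei].

## 2. Background

### 2.1 Vertex operator algebras

Call a VOA *good* if it is simple, rational, $C_2$-cofinite, self-contragredient and of CFT type, all its irreducible modules are simple currents, and all except the vacuum module have positive conformal weight. We write $b(x,y)=q(x+y)-q(x)-q(y)$.

**(V1)** [EMS, §§3–4; Mö, Ch. 3] The irreducible modules of a good VOA form a nondegenerate finite quadratic space. The sum of the modules in an isotropic subgroup $I$ is again a good VOA. Its irreducible modules are the sums over the cosets of $I$ in $I^\perp$, and its quadratic space is $I^\perp/I$. Tensor products correspond to orthogonal sums, and a lattice VOA $V_K$ is good with space $K^*/K$.

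**(V2)** [La, using Mi, CM] The VOA $W$ is good, and $D$ is the negative of the discriminant form listed in [Hö, Table 4]. Explicitly, let $H_\ell$ and $Y_\ell$ denote $(\mathbb Z/\ell)^2$ with the forms $ij/\ell$ and $(i^2+ij+j^2)/\ell$ respectively. Then $D$ is as follows.

| class | Frame shape $\prod k^{m_k}$ | $N$ | $D$ |
|---|---|---|---|
| 4C | $1^42^24^4$ | 4 | $\langle x_1\rangle\perp\langle x_2\rangle\perp H_4^3$ |
| 6E | $1^22^23^26^2$ | 6 | $H_2^3\perp H_3^3$ |
| 8E | $1^22^14^18^2$ | 8 | $\langle x\rangle\perp\langle y\rangle\perp H_8^2$ |
| 6G | $2^36^3$ | 12 | $H_2^2\perp Y_4\perp\langle z\rangle\perp H_3^2$ |
| 10F | $2^210^2$ | 20 | $Y_2\perp Y_4\perp H_5^2$ |

Here $x_1,x_2,x$ have order 2, $y$ has order 4 and $z$ has order 3. Also $q(x_1)=q(x_2)=-1/4$, $q(x)=\pm1/4$, and $8q(y)$ is odd. The Frame shape determines $\langle g\rangle$ up to conjugacy.

**(V3)** [DL] Since $g$ is fixed-point free on $L$, there is an irreducible $\hat g$-twisted $V_L$-module of conformal weight $\frac1{24}\sum_k m_k(k-1/k)$. This number equals $1-1/N$, with $N$ as in the table.

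**(V4)** [DN] Since $L$ has no vectors of norm 2, $\operatorname{Aut}V_L$ is an extension of $O(L)$ by the torus of elements $\sigma_x=\exp(2\pi i x_0)$, $x\in(\mathbb C\otimes L)/L^*$.

Note that $W_1=0$. Let $e\in D$ be the class of the $\exp(2\pi i/n)$-eigenspace of $\hat g$ on $V_L$. Then $e$ is isotropic of order $n$ and $V_L=\bigoplus_j W^{je}$. By (V1),
$$e^\perp/\langle e\rangle=A:=L^*/L .$$

**(V5)** [Sh, Theorem 3.3] An automorphism of $W$ that preserves $\langle e\rangle$ extends to an automorphism of $V_L$ normalising $\langle\hat g\rangle$. This is a general consequence of the uniqueness of simple current extensions.

### 2.2 The Leech lattice

The following facts are in [CS, Ch. 10] and [ATLAS]. The space $\mathbb R\otimes\Lambda$ has an orthogonal basis $(v_i)_{i\in\Omega}$ of vectors of norm 2, with $\pm v_i\pm v_j\in\Lambda$. The stabiliser of any $v_i$ in $O(\Lambda)$ lies in the monomial group $2^{12}{:}M_{24}$, whose sign changes are indexed by the Golay code.

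Write $\Omega=\Omega_+\sqcup\Omega_-$ as a union of two dodecads, and let $\varepsilon$ be the sign change on $\Omega_-$. The only nonempty codeword contained in $\Omega_-$ is $\Omega_-$. The only norm 4 vectors of $\Lambda$ supported on $\Omega_-$ are the $\pm v_i\pm v_j$.

A nonidentity element of $M_{24}$ fixes at most 8 points, and an involution fixes 0 or 8. The stabiliser $M_{12}$ of $\Omega_+$ is sharply 5-transitive on each dodecad. Let $M_{11}\le M_{12}$ be the stabiliser of a point $\infty\in\Omega_+$. Its elements $\pi$ have the following cycle types.

| order of $\pi$ | 4 | 6 | 8 | 3 | 5 |
|---|---|---|---|---|---|
| on $\Omega_+$ | $1^44^2$ | $1\cdot2\cdot3\cdot6$ | $1^2\cdot2\cdot8$ | $1^33^3$ | $1^25^2$ |
| on $\Omega_-$ | $2^24^2$ | $1\cdot2\cdot3\cdot6$ | $4\cdot8$ | $1^33^3$ | $1^25^2$ |

Comparing Frame shapes, we may take $g=\pi$ of order 4, 6, 8 for 4C, 6E, 8E. For 6G and 10F we may take $g=\varepsilon\pi$ with $\pi$ of order 3 and 5.

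Since $\Lambda$ is unimodular, $L^*$ is its projection to $\mathbb R\otimes L$. So the isometries of $L$ that are trivial on $A$ are exactly the restrictions of the isometries of $\Lambda$ that fix $\Lambda^g$ pointwise. In particular $(1-g)L^*\subseteq L$, and $nA=0$ because $\sum_i g^i=0$ on $L$. By (V2),
$$|A|=|D|/n^2=\prod k^{m_k}=\det(1-g|_L).$$
Therefore
$$(1-g)L^*=L.\tag{1}$$
In particular, if $v\in\Lambda$ and $gv=-v$, then $v/2\in L^*$.

## 3. Reflections

For an integer $k\ge2$, call $r\in D$ a *root of level $k$* if $\rho(r)=1-1/k$.

**Lemma 1.** *If $r$ is a root of level $k$, then $kr=0$, and some element of $G$ acts on $D$ as*
$$s_r(x)=x+k\,b(x,r)\,r .$$

*Proof.* Choose a positive multiple $t$ of $k$ with $tr=0$, and a vector $\beta$ of norm $2/k$. The lattice $K=\mathbb Z t\beta$ is even, $\beta/2\in K^*$, and $(r,\beta+K)$ is isotropic in $D\perp K^*/K$. Let $F_m$ be the Fock space of momentum $m\beta/2$. By (V1),
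$$U=\bigoplus_{j\in\mathbb Z}W^{jr}\otimes F_{2j}$$
is a good VOA. For $x\in D$ and $m\in\mathbb Z$ with $b(x,r)\equiv-m/k$, it has the module
$$U^{x,m}=\bigoplus_{j\in\mathbb Z}W^{x+jr}\otimes F_{m+2j}.$$

Put $\eta=k\beta(-1)\mathbf 1$, so that $\eta_0$ acts on $F_m$ as $m$. Since $W_1=0$, the centraliser of $\eta$ in the Lie algebra $U_1$ is $\mathbb C\eta$. Since $\rho(r)=1-1/k$, there is a nonzero $u^+\in U_1\cap(W^r\otimes F_2)$.

As $U$ is self-contragredient and of CFT type, $U_1$ has a nondegenerate invariant form. So there is $u^-\in U_1$ of $\eta_0$-eigenvalue $-2$ with $\langle u^+,u^-\rangle\ne0$. The bracket $[u^+,u^-]$ lies in $\mathbb C\eta$, and it is nonzero because $\langle\eta,[u^+,u^-]\rangle=2\langle u^+,u^-\rangle$. After rescaling, $(u^+,\eta,u^-)$ is an $\mathfrak{sl}_2$-triple.

The Weyl element $w=\exp(u^+_0)\exp(-u^-_0)\exp(u^+_0)$ is an automorphism of $U$ with $w\eta=-\eta$. It preserves the commutant $W$ of $\eta$ and fixes its conformal vector $\omega_U-\frac1{4k}\eta_{-1}\eta$. So it restricts to some $\tau\in G$.

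The same formula defines a compatible action of $w$ on $U^{x,m}$, which maps the $\eta_0$-eigenspace for $m$ onto the eigenspace for $-m$. These eigenspaces are sums of copies of $W^x$ and $W^{x-mr}$ respectively. Hence $\tau x=x-mr$. Taking $x=0$ and $m=k$ gives $kr=0$. Thus a suitable $m$ exists for every $x$, and $\tau$ acts as $s_r$. ∎

We use two kinds of roots.

*Roots of level 2.* If $\lambda\in L^*$ has norm 1, then $V_{\lambda+L}$ contains a root of level 2. An example is $\lambda=\frac12(v_i-v_j)$, where $(i\,j)$ is a 2-cycle of $\pi$ for 4C, 6E and 8E, and $i,j\in\Omega_-$ are fixed points of $\pi$ for 6G and 10F.

*A root of level $N$.* The twisted module in (V3) contains a root $a$ of level $N$. The modes of $W^e$ on that module shift weights by $\pm1/n$ modulo $\mathbb Z$, so $b(a,e)=\pm1/n$. Replacing $a$ by $-a$ if necessary, we assume $b(a,e)=1/n$. We put
$$f=s_a(e)=e+(N/n)\,a .$$

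## 4. Automorphisms from the lattice

**Lemma 2.** *Consider isometries $h\in O(\Lambda)$ that fix $\Lambda^g$ pointwise and satisfy $h^{-1}gh=g^u$.*

1. *If $u=1$, then $h\in\langle g\rangle$.*
2. *For 4C, 6G and 8E, no such $h$ has $u=-1$.*
3. *Such an $h$ exists with $u=-1$ for 6E, and with $u=3$ for 8E and 10F.*

*Proof.* Put $\Omega'=\Omega$ if $g=\pi$, and $\Omega'=\Omega_+$ if $g=\varepsilon\pi$. The fixed space of $g$ is spanned by the sums $v_C=\sum_{i\in C}v_i$ over the cycles $C$ of $\pi$ in $\Omega'$.

Since $h$ fixes $v_\infty$, it is monomial. It therefore preserves each of these cycles and changes no sign in $\Omega'$. If $g=\varepsilon\pi$, we may multiply $h$ by $\varepsilon\in\langle g\rangle$. So we can assume that $h$ is a permutation, lying in $M_{12}$ when $\Omega'=\Omega_+$.

A point in a cycle of length $k$ is fixed by a proportion $1/k$ of the coset $h\langle\pi\rangle$. So the average number of fixed points in $\Omega'$, over this coset, is the number of cycles in $\Omega'$. This is $10>8$ for 4C and $6>4$ for 6G. In both cases the coset contains the identity, which proves (1) and (2) for these classes.

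Suppose $u=1$ in one of the other classes. Then $h$ acts on each cycle in $\Omega'$ as a power of $\pi$. Multiplying by a power of $\pi$, we may assume that $h$ fixes a longest cycle pointwise. For 8E it then fixes at least 10 points, and for 10F at least 7 points of $\Omega_+$, so $h=1$. For 6E it fixes 8 points, while $h^2$ also fixes the 2-cycles pointwise and $h^3$ the 3-cycles. So $h^2=h^3=1$ and $h=1$.

Suppose $u=-1$ for 8E. Every element of $h\langle\pi\rangle$ reverses each cycle and fixes $\infty$. It is therefore an involution with exactly 8 fixed points. But the average is 6, a contradiction.

For (3), the elements $\pi$ and $\pi^u$ are conjugate by some $h\in M_{11}$ [ATLAS]. It suffices to show that $h$ preserves each cycle in $\Omega'$. For orders 6 and 8, the cycles within each $M_{11}$-orbit have distinct lengths. For order 5, the normaliser of $\langle\pi\rangle$ in $M_{11}$ is $5{:}4$. So $h$ has order 4 and fixes four points of $\Omega_+$, including $\infty$. It can then exchange neither the two fixed points of $\pi$ nor the two 5-cycles. ∎

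For an isotropic vector $v$ of a finite quadratic space, let $E_v$ be the group of isometries that fix $v$ and act trivially on $v^\perp/\langle v\rangle$. Let
$$S=\{\sigma_x:(1-g)x\in L^*\}.$$
Since $\sigma_x\hat g\sigma_x^{-1}=\sigma_{(1-g)x}\hat g$, this is the centraliser of $\hat g$ in the torus.

**Lemma 3.** *The action on $D$ and restriction to $e^\perp$ give isomorphisms $S\cong E_e\cong\operatorname{Hom}(A,\langle e\rangle)$.*

*Proof.* An isometry that fixes $e^\perp$ pointwise sends $a$ to some $a+te$. Since $q(a+te)=q(a)+t/n$, it fixes $a$, and so it is trivial. Thus $\sigma\mapsto(\sigma-1)|_{e^\perp}$ embeds $E_e$ in $\operatorname{Hom}(A,\langle e\rangle)$.

Write $V_{\lambda+L}=\bigoplus_jW^{v+je}$, and let $\gamma$ act on the $j$-th summand as $\exp(2\pi ij/n)$. Conjugation by $\gamma$ implements $\hat g$ on vertex operators. Hence for $\sigma_x\in S$ we have, on $V_{\lambda+L}$,
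$$\gamma\sigma_x=\sigma_{gx}\gamma=\exp\bigl(2\pi i(gx-x,\lambda)\bigr)\sigma_x\gamma .$$
So $\sigma_x$ sends $v$ to $v+n(gx-x,\lambda)e$. By (1), $x\mapsto gx-x$ identifies $S$ with $A$. The form on $A$ is nondegenerate and $nA=0$, so $S\to E_e\to\operatorname{Hom}(A,\langle e\rangle)$ is bijective. ∎

All lifts of a fixed-point-free isometry are conjugate under the torus. So every $h\in O(L)$ with $h^{-1}gh=g^u$ has a lift that normalises $\langle\hat g\rangle$. Its restriction $\tau\in G$ satisfies
$$\tau e=ue,\qquad \tau=h\ \text{ on }A.\tag{2}$$
By (V4) and (V5), every $\tau\in G$ preserving $\langle e\rangle$ arises in this way.

For $u\in(\mathbb Z/n)^\times$, call an isometry of $D$ a *$u$-dilation* if it sends $e$ to $ue$ and is trivial on $A$. Two $u$-dilations differ by an element of $E_e$.

**Proposition 4.** *The group $G$ acts faithfully on $D$ and contains $E_e$ and $E_f$. The group $\pm G=\langle G,-1\rangle$ contains all dilations. Finally, $-1\in G$ exactly for 6E and 10F.*

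*Proof.* Suppose $\tau\in G$ acts trivially on $D$. It comes from some $h$ that commutes with $g$ and is trivial on $A$. By Lemma 2(1), $h\in\langle g\rangle$. So $\tau$ is the restriction of an element of $S$, and $\tau=1$ by Lemma 3. Lemma 3 also gives $E_e\le G$, and hence $E_f=s_aE_es_a^{-1}\le G$.

By (2), $G$ contains the $u$-dilations exactly when an $h$ as in Lemma 2 exists. Let $\theta\in G$ come from $-1\in O(L)$. Then $-\theta$ is a $(-1)$-dilation, so $-1\in G$ if and only if $u=-1$ occurs in Lemma 2. This holds for 6E, holds for 10F because $3^2\equiv-1\pmod{10}$, and fails in the other cases. Finally, $-1$ and the units in Lemma 2(3) generate $(\mathbb Z/n)^\times$ in each case. ∎

It remains to prove that $\pm G=\Gamma$, and to find the index and shape of this group.

## 5. The equality $\pm G=\Gamma$

### 5.1 Eichler transformations

Let $\ell$ be a prime power, and let $M$ be a nondegenerate finite quadratic space with $\ell M=0$ and $q(M)\subseteq\frac1\ell\mathbb Z/\mathbb Z$. Put $Q=\ell q$ and $B=\ell b$, with values in $\mathbb Z/\ell$.

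In this subsection $(e,f)$ denotes any *hyperbolic pair*: $Q(e)=Q(f)=0$ and $B(e,f)=1$. Write $H=\langle e,f\rangle$ and $M=H\perp M'$. Isometries of an orthogonal summand are extended by the identity.

The isotropic vectors of order $\ell$ in $H$ are the unit multiples of $e$ and $f$. So $O(H)$ is generated by the maps $d_u:(e,f)\mapsto(ue,u^{-1}f)$ together with any element exchanging $\langle e\rangle$ and $\langle f\rangle$. Put
$$E(M)=\langle E_e,E_f\rangle,\qquad R(M)=\langle E(M),O(H)\rangle .$$

**Lemma 5.** *The group $O(M)$ is transitive on hyperbolic pairs. The subgroups $E(M)$ and $R(M)$ are normal, and hence independent of the pair. If $M=X\perp H_\ell^m$ with $m\geq1$, then $O(M)=R(M)\,O(X)$. If in addition $O(X)\subseteq\{\pm1\}$, then $O(M)=\pm R(M)$.*

*Proof.* For $x\in M'$, the map
$$t_x(v)=v+B(v,e)x-B(v,x)e-Q(x)B(v,e)e$$
lies in $E_e$. These maps act simply transitively on the isotropic $v$ with $B(v,e)=1$. An element of $E_e$ fixing $f$ is trivial, so $E_e=\{t_x:x\in M'\}$.

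Let $v=\alpha e+\beta f+z$, with $z\in M'$, be isotropic of order $\ell$. If $\beta$ is a unit, then $t_{-z/\beta}(v)=\beta f$. Likewise, if $\alpha$ is a unit, then $E_f$ moves $v$ to $\alpha e$. Otherwise $z$ has order $\ell$, so $B(z,x)=1$ for some $x\in M'$. Then the $e$-coefficient $\alpha-1-\beta Q(x)$ of $t_x(v)$ is a unit.

So $R(M)$ moves $v$ to $e$, and hence moves any hyperbolic pair to $(e,f)$. This gives $O(M)=R(M)\,O(M')$. Both $O(H)$ and $O(M')$ normalise $E(M)$ and $R(M)$, so these subgroups are normal. Consequently $R(M')\le R(M)$ whenever $M'$ contains a hyperbolic pair, and induction gives $O(M)=R(M)\,O(X)$. The last claim holds because $R(M)$ contains $-1$ on each hyperbolic summand. ∎

### 5.2 The classes 4C, 8E and 6E

Return to the vectors $e,f,a\in D$. A subscript $p$ denotes the $p$-primary part. We have $O(D)=\prod_pO(D_p)$ and $E_e=\prod_pE_{e_p}$, and likewise for $f$.

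Let $p$ divide $n$ but not $N/n$. This excludes only $p=2$ for 6G and 10F. Since $f=e+(N/n)a$, the group $H=\langle e_p,f_p\rangle$ is a hyperbolic plane of $D_p$ containing $a_p$. The $p$-part of $s_a$ lies in $O(H)$ and exchanges $e_p$ and $f_p$. The maps $d_u$ are dilations of $D$. So Proposition 4 gives
$$E(D_p)\le G,\qquad\text{and}\qquad R(D_p)\le\pm G\ \text{ if the $p$-part of $s_a$ lies in }G.\tag{3}$$

**8E.** Take $X=\langle x\rangle\perp\langle y\rangle$. The values of $q$ force an isometry of $X$ to fix $x$ and to send $y$ to $\pm y$. So $O(X)=\{\pm1\}$, and $\pm G=O(D)$ by (3) and Lemma 5.

**4C.** Take $X=\langle x_1\rangle\perp\langle x_2\rangle$. Then $|O(X)|=2$, so $R(D)\le\pm G$ has index at most 2 in $O(D)$. Write $D[k]$ for the $k$-torsion of $D$. The generators of $R(D)$ act trivially on $D[2]/2D$. A root $r$ of level 2 lies in $x_1+x_2+2D$, so $s_r(x_1)\in x_2+2D$. Thus $s_r\notin R(D)$, and $\pm G=O(D)$.

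**6E.** By Lemma 5, $O(D_2)$ is generated by the normal subgroup $E(D_2)$ and the reflection in $e_2+f_2$. By Witt's theorem, this reflection is conjugate to $s_r$ for a root $r$ of level 2. So $O(D_2)\le G$. The 3-part of $s_a$ therefore lies in $G$, and (3) gives $O(D_3)=R(D_3)\le\pm G$.

In these three cases $\pm G=\Gamma=O(D)$.

### 5.3 The classes 6G and 10F

Here $n=2p$ and $N=4p$, with $p=3$ or $5$. Write $M=D_2=X\perp Y_4$, where $X=H_2^2$ or $Y_2$, and put $Z=2M\cong\mathbb F_2^2$. Then
$$M[2]=X\oplus Z=Z^\perp=\{v\in M:2q(v)=0\},$$
and $q$ vanishes on $Z$. Identify $X$ with $M[2]/Z$, and let $T$ be the kernel of the surjection $O(M)\to O(X)$.

**Lemma 6.** *The vectors $e_2,f_2$ form a basis of $Z$, and $T=\langle E_{e_2},E_{f_2}\rangle\le G$. Restriction to $M[2]$ identifies $T/\{\pm1\}$ with $\operatorname{Hom}(X,Z){:}\mathrm{GL}(Z)$.*

*Proof.* The group $A_2=e_2^\perp/\langle e_2\rangle$ is elementary abelian, since $nA=0$. The subgroup $e_2^\perp$ has index 2 in $M$, so it contains an element of order 4, whose double must be $e_2$. Thus $e_2\in Z$. Since $q(a_2)$ has order 4, we have $2a_2\neq0$. So $f_2=e_2+2a_2$ is a second nonzero vector of $Z$.

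It follows that $E_{e_2}$ lies in $T$ and contains $-1_M$. By Lemma 3, it induces on $M[2]$ all maps $v\mapsto v+\chi(v)e_2$ with $\chi$ linear and $\chi(e_2)=0$. The same holds for $f_2$. These maps generate $\operatorname{Hom}(X,Z){:}\mathrm{GL}(Z)$, the group of all automorphisms of $M[2]$ that are trivial modulo $Z$.

It remains to show that an isometry fixing $M[2]$ pointwise is $\pm1$. Such an isometry preserves $Y_4=X^\perp$ and is trivial on $Y_4/2Y_4$. Preservation of $q$ forces it to send each standard generator of $Y_4$ to plus or minus itself. Preservation of $b$ forces the two signs to agree. ∎

Since $4\mid N$, the 2-part of $s_a$ lies in $T$. Hence its $p$-part lies in $G$. Also $-1_M\in G$, so $-1_{D_p}\in\pm G$. Now (3) and Lemma 5 give $O(D_p)\le\pm G$. Thus $\pm G$ contains the kernel $T\times O(D_p)$ of $O(D)\to O(X)$.

Let $\Sigma\subset X$ be the image of the set of roots of level 2. The group $\Gamma$ preserves $\Sigma$. We shall show that $G$ induces the whole stabiliser $O(X)_\Sigma$. It then follows that $\pm G=\Gamma$, and that this group is the preimage of $O(X)_\Sigma$ in $O(D)$.

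Suppose $\lambda\in L^*$ has integral norm and $2\lambda\in L$. Its class in $A_2$ lifts to $M[2]$, uniquely modulo $e_2$, and so defines a vector $[\lambda]\in X$. The map $\lambda\mapsto[\lambda]$ is additive and preserves $q$. Roots of level 2 lie in $M[2]\subseteq e^\perp$, so they occur in untwisted $V_L$-modules. Hence $\Sigma$ consists of the $[\lambda]$ with $\lambda\in L^*$ of norm 1.

For such a $\lambda$, the nonzero vector $\lambda-g\lambda\in L$ has norm at least 4. This forces $g\lambda=-\lambda$. So $2\lambda\in\Lambda$ has norm 4, is supported on $\Omega_-$ and is fixed by $\pi$. The norm 1 vectors of $L^*$ are therefore exactly
$$\tfrac12(\pm v_i\pm v_j),\qquad i\ne j\text{ fixed points of $\pi$ in }\Omega_-.\tag{4}$$

**10F.** There are two fixed points, so the vectors (4) have integral inner products. Distinct nonzero vectors of $X=Y_2$ are not orthogonal, so $\Sigma$ is a single nonzero vector. Its stabiliser in $O(X)=S_3$ has order 2 and index 3. It is induced by the reflection in a root of level 2.

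**6G.** There are three fixed points and three 3-cycles in $\Omega_-$. The vectors $[\frac12(v_i-v_j)]$, for distinct fixed points $i,j$, are the three nonzero vectors of an anisotropic plane $X_1$. The vectors $[\frac12(v_C-v_{C'})]$, for distinct 3-cycles $C,C'$, likewise give an anisotropic plane $X_2$, and $X=X_1\perp X_2$.

By (4), $\Sigma$ is orthogonal to $X_2$, so $\Sigma=X_1\setminus\{0\}$. Its stabiliser is $O(X_1)\times O(X_2)=S_3\times S_3$. This has index 2 in $O(X)=\mathrm{GO}_4^+(2)$, which has order 72.

The reflections in roots of level 2 induce $O(X_1)$. To obtain $O(X_2)$, consider the pointwise stabiliser in $M_{12}$ of the three fixed points. It is $3^2{:}Q_8$, acting on the other nine points of $\Omega_-$ as an affine group of $\mathbb F_3^2$, and $\pi$ is a translation. The maps $v\mapsto\pm v+t$ normalise $\langle g\rangle$ and permute the three cycles of $\pi$ as $S_3$. By (2), they give elements of $G$ inducing $O(X_2)$.

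Together with Proposition 4, this proves everything in the theorem except the shapes.

## 6. The shapes

For 6E we have $G=O(D)=\mathrm{GO}_6^+(2)\times\mathrm{GO}_6^+(3)$ by (V2). The other cases are linear algebra.

### 6.1 The classes 6G and 10F

By Section 5.3,
$$\Gamma=\Gamma_2\times O(D_p),\qquad \Gamma_2=P.\bigl(\mathrm{GL}(Z)\times O(X)_\Sigma\bigr),\qquad P/\{\pm1\}=\operatorname{Hom}(X,Z),$$
where $\mathrm{GL}(Z)=S_3$. We show that $P\cong2_+^{1+2\dim X}$.

Write $(v|w)=2b(v,w)\in\mathbb F_2$ when $v$ or $w$ lies in $M[2]$. For $z\in\{e_2,f_2\}$ and $x\in X$, choose $\tau_{z,x}$ in the elementary abelian group $E_z$ acting on $M[2]$ as $w\mapsto w+(w|x)z$. These elements and $-1$ generate $P$.

The map $\tau_{z,x}-1$ kills $Z$, so it sends $M$ into $M[2]$. It is self-adjoint because $\tau_{z,x}^2=1$. Hence $(\tau_{z,x}-1)v\equiv(v|z)x \pmod Z$ for all $v\in M$, and
$$(\tau_{z',x'}-1)(\tau_{z,x}-1)v=(v|z)(x|x')\,z' .$$
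So $\tau_{e_2,x}$ and $\tau_{f_2,x'}$ commute if $(x|x')=0$, and have commutator $-1$ otherwise. Letting $x$ and $x'$ run through dual bases exhibits $P$ as a central product of $\dim X$ dihedral groups of order 8, as claimed.

For 10F we obtain $G=\Gamma=2_+^{1+4}.(2\times S_3)\times\mathrm{GO}_4^+(5)$.

For 6G we have $O(D_3)=\{\pm1\}\times\mathrm{SO}_5(3)$, and so
$$G\cong\Gamma/\{\pm1\}\cong\Gamma_2\times\mathrm{SO}_5(3)=2_+^{1+8}.(S_3\times S_3\times S_3)\times\Omega_5(3).2 .$$

### 6.2 The classes 4C and 8E

Here $G\cong O(D)/\{\pm1\}$. Put $Q=nq$ and $B=nb$. Consider the $O(D)$-invariant subgroup
$$J=\{v\in D[n/2]:Q(v)\text{ is even}\}.$$
The following table lists $J$, $J^\perp$, a vector $c$, and $d=\dim_{\mathbb F_2}D/J$.

| class | $J$ | $J^\perp$ | $c$ | $d$ |
|---|---|---|---|---|
| 4C | $\langle x_1+x_2\rangle+2D$ | $J$ | $x_1$ | 7 |
| 8E | $\langle x\rangle+2D$ | $\langle2y\rangle+4D$ | $y$ | 5 |

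In both cases $J^\perp\subseteq J$, $c\notin J$, and $q(v)=b(c,v)$ for $v\in J^\perp$.

The form $Q\bmod2$ descends to $D/J$, with orthogonal group $\mathrm{GO}_d(2)\cong\mathrm{Sp}_{d-1}(2)$. The isometries $v\mapsto v-Q(w)^{-1}B(v,w)w$ of $D$, for $Q(w)$ odd, induce all symplectic transvections. So $O(D)\to\mathrm{GO}_d(2)$ is onto. By duality, its kernel $K$ is the pointwise stabiliser of $J^\perp$.

Let $K_0\le K$ be the pointwise stabiliser of $J$. It consists of the maps $1+\phi$, with $\phi\in\operatorname{Hom}(D/J,J^\perp)$, that preserve $q$. It is elementary abelian because $J^\perp\subseteq J$.

Identify $\phi$ with the bilinear form $\beta(v,w)=2b(v,\phi w)$ on $D/J$. Then $1+\phi$ preserves $q$ exactly when $\beta(v,v)=\beta(c,v)$ for all $v$. In a basis beginning with $c$, this says that $\beta$ is symmetric and $\beta_{ii}=\beta_{1i}$ for all $i$. Therefore
$$|K_0|=2^{\binom d2+1}.$$

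**4C.** Here $K=K_0=2^{22}$ contains $-1$. So $G\cong2^{21}.\mathrm{GO}_7(2)$.

**8E.** Here $K_0=2^{11}$ and $-1\in K\setminus K_0$. For $\sigma\in K$ we have $(\sigma-1)(2D)\subseteq2J\subseteq J^\perp$. Also $(\sigma-1)x\in J^\perp$, since $J^\perp$ is an invariant subgroup of index 2 in $D[2]$. So $K/K_0$ embeds in $\operatorname{Hom}(J/J^\perp,J^\perp)$ and is elementary abelian.

To find its order, we count hyperbolic pairs. Let $X=\langle x\rangle\perp\langle y\rangle$, and consider $H_8\perp M'$ with $M'=X$ or $M'=X\perp H_8$. Translation by $y$ shows that $Q$ is odd on exactly half of $M'$. So for each $t\in\mathbb Z/8$, the equation $\alpha\beta+Q(z)=t$, with $z\in M'$, has $4|M'|$ solutions with $\beta$ odd. It has $2|M'|$ solutions with $\beta$ even and $\alpha$ odd.

It follows that $H_8\perp X$ has 48 vectors of order 8 with any given value of $Q$. Hence $D$ has $6\cdot512+16\cdot48=3840$ isotropic vectors of order 8, where the second term counts those with $\alpha$ and $\beta$ even. By the proof of Lemma 5, each isotropic vector of order 8 in $H_8\perp M'$ has $|M'|$ hyperbolic partners. Since $|O(X)|=2$, transitivity on hyperbolic pairs gives
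$$|O(D)|=(3840\cdot512)(48\cdot8)\cdot2=2^{21}\cdot720 .$$
As $\mathrm{GO}_5(2)\cong S_6$, we get $K/K_0=2^{10}$. So $K/\{\pm1\}$ has shape $2^{11+9}$, and $G\cong2^{11+9}.S_6$.

This completes the proof of the theorem. ∎
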